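# Stationary Equilibria in Stochastic Games with Strategic Complementarities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the state spaces on which strategic complementarities alone guarantee a stationary Markov perfect equilibrium. Let the states form a Borel partially ordered set with a least and a greatest element. Every discounted supermodular stochastic game on it has a stationary equilibrium if and only if it contains no uncountable antichain. In particular, equilibria always exist on an interval, without concavity, diagonal dominance, or absolute continuity. On the unit square there is a two-player, two-action game with Lipschitz payoffs and weakly continuous transitions that has no stationary equilibrium, even in mixed strategies. For dominated transitions on an arbitrary Borel partially ordered set, a comparability condition restores existence and confines mixing to atoms.

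*Journal of Economic Literature* Classification Numbers: C62, C72, C73

## 1 Introduction

Stationary Markov perfect equilibrium is the standard solution concept for dynamic strategic models. It always exists in discounted games with finitely many states and actions (Fink, 1964). With a continuum of states it may not (Levy, 2013; Levy and McLennan, 2015), so existence has to come from the structure of the game.

Strategic complementarity is a natural candidate. Suppose that higher states and higher actions of others benefit each player and raise the return to her own action. Suppose also that the law of motion has the same properties in the sense of stochastic dominance. Curtat (1996) proved that such a game has a stationary equilibrium if its primitives are smooth and satisfy strict diagonal dominance. Static supermodular games need neither condition. Diagonal dominance also excludes strong complementarities, which are often the reason for using these games. We therefore ask: do the order assumptions suffice by themselves?

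The answer depends on the antichains of the state space, that is, on its sets of pairwise incomparable states. Theorem 1 shows that if every antichain is countable, then every supermodular stochastic game has a monotone stationary equilibrium. The state space need not be a lattice, and the primitives need not be continuous in the state.

Theorem 2 is the converse. If the state space has a least element, a greatest element, and an uncountable antichain, then some two-player, two-action supermodular game on it has no stationary equilibrium. Complementarities are thus sufficient with one continuous state variable and insufficient with two.

Theorem 3 describes how noise restores existence. Suppose the transitions are dominated by a measure under which every set of positive mass contains a positive mass of comparable pairs. Then there is a stationary equilibrium in which players mix only at atoms of that measure.

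**Related literature.** Amir (2002) discusses the scope and limitations of Curtat's assumptions. Nowak (2007) and Balbus, Reffett, and Woźny (2014) obtain equilibria with complementarities when transitions have special mixture forms. The closest positive result is Amir (2010), who reports pure monotone stationary equilibria without concavity in a framework with multidimensional states. We claim no priority for pure equilibria with Euclidean states and transition densities. Our contributions are existence without any diffuseness of transitions, its converse, and the criterion in Theorem 3 for general ordered spaces.

Without order structure, dominated transitions yield stationary equilibria with public randomization (Nowak and Raghavan, 1992) or with suitable additional noise (Duggan, 2012; He and Sun, 2017). Hellman and Levy (2019) use descriptive set theory to obtain measurable equilibria in purely atomic games.

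The use of an ergodic transformation to rule out measurable equilibria comes from Simon (2003), Levy (2013), and Hellman (2014). Our example adapts that idea to the restrictions imposed by complementarity. Working with a compact space of monotone strategies follows Athey (2001) and Reny (2011). The lattice arguments are those of Topkis (1998), and the structure theory of Borel orders is due to Harrington, Marker, and Shelah (1988).

**Outline.** Section 2 defines the model and Section 3 presents three examples. Section 4 states the results, Section 5 applies them, and Section 6 concludes. Appendix A states the published theorems we use. Appendix B contains the proofs.

## 2 General Framework

A *Borel poset* is a standard Borel space $S$ with a partial order $\le$ whose graph is Borel. Throughout, "increasing" means weakly increasing.

**Definition 1.** A *stochastic game* on $S$ consists of a finite set of players and the following objects.

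(i) Player $i$ has a compact action set $A_i\subset\mathbb R^{k_i}_+$. Her feasible actions are given by a measurable correspondence $s\mapsto A_i(s)\subseteq A_i$ with nonempty compact values. We write $A=\prod_iA_i$.

(ii) Player $i$ has a bounded Borel payoff $u_i:S\times A\to\mathbb R$ and a discount factor $\beta_i\in[0,1)$.

(iii) A Borel kernel $Q(\cdot\mid s,a)$ gives the law of the next state. We write $Qf(s,a)=\int f(s')\,Q(ds'\mid s,a)$.

A *stationary strategy* is a Borel map $\sigma_i:S\to\Delta(A_i)$ such that $\sigma_i(s)$ is concentrated on $A_i(s)$.

**Definition 2.** A profile of stationary strategies is a *stationary equilibrium* if, from every initial state, no player can raise her expected discounted payoff by using any other behavior strategy.

Given a profile $\sigma$ and bounded Borel functions $v=(v_i)$, define
$$
g_i(s,a_i)=\int\big[u_i(s,a_i,a_{-i})+\beta_iQv_i(s,a_i,a_{-i})\big]\,\sigma_{-i}(da_{-i}\mid s).
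$$
By discounted dynamic programming (Blackwell, 1965), $\sigma$ is a stationary equilibrium if and only if there is such a $v$ with
$$
v_i(s)=\int g_i(s,a_i)\,\sigma_i(da_i\mid s)=\max_{a_i\in A_i(s)}g_i(s,a_i)\quad\text{for all } i,s.\tag{1}
$$

We order $\Delta(A_i)$ by stochastic dominance: $\mu\preceq\mu'$ if $\int f\,d\mu\le\int f\,d\mu'$ for all continuous increasing $f$. An equilibrium is *monotone* if every $\sigma_i$ and every $v_i$ is increasing.

## 3 Motivating Examples

**Example 1 (Maintaining a common stock).** Let $S=[0,1]$. Player $i$ chooses an effort $a_i\in[0,1]$ and receives $R_i(s)-c_i(a_i)$. The return $R_i$ is bounded, Borel, and increasing. The cost $c_i$ is continuous but need not be convex.

The stock survives with probability $\pi(a)$, where $\pi$ is continuous, increasing, and supermodular, as is $\min_ia_i$. A surviving stock moves according to a stochastically increasing kernel $P$. Otherwise it restarts from zero:
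$$
Q(\cdot\mid s,a)=\pi(a)P(\cdot\mid s)+(1-\pi(a))\delta_0.\tag{2}
$$
If growth is deterministic and strictly increasing in $s$, no probability measure dominates these transitions.

**Example 2 (Several noisy stocks).** Keep the payoffs and the law (2), but let $S=[0,1]^d$. Suppose each $P(\cdot\mid s)$ has a Lebesgue density.

**Example 3 (Local and global feedback).** Let $S$ have a least element $\bot$ and a greatest element $\top$. Fix a probability measure $\nu$ on $S$, an increasing Borel map $T:S\to S$, and increasing Borel functions $h_1,h_2:S\to[-3,3]$.

Two players with discount factor $\beta\in(0,1)$ choose actions in $\{0,1\}$. Put $\eta=\beta/40$ and, for $j\ne i$,
$$
u_i(s,a)=a_j+\tfrac{\eta}{3}\,a_ih_i(s).
$$
The transition is $Q=\frac1{40}Q_0+\frac{39}{40}\delta_\bot$, where
$$
Q_0(\cdot\mid s,a)=\tfrac13\Big[a_1(\delta_{Ts}+\delta_\top)+(1-a_1)(\nu+\delta_\bot)+a_2\delta_{Ts}+(1-a_2)\delta_\bot\Big].\tag{3}
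$$
Each player is encouraged to act by a high continuation value at $Ts$. Player 1 is also discouraged by a high average continuation value under $\nu$.

## 4 Main Results

Call $F:S\times A\to\mathbb R$ *complementary for player $i$* if it is continuous in $a$, increasing in $(s,a_{-i})$, supermodular in $a_i$, and has increasing differences in $a_i$ and $(s,a_{-i})$.

**Assumption 1.** Each $A_i$ is a sublattice. If $s\le s'$, then $A_i(s)\subseteq A_i(s')$. Moreover, $a\wedge a'\in A_i(s)$ and $a\vee a'\in A_i(s')$ whenever $a\in A_i(s)$ and $a'\in A_i(s')$.

**Assumption 2.** Each $u_i$ is complementary for player $i$.

**Assumption 3.** For every bounded increasing Borel $f$, the function $Qf$ is complementary for every player.

A game satisfying Assumptions 1–3 is a *supermodular stochastic game*. These are the usual order assumptions of this literature, together with continuity in actions.

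**Theorem 1.** *Suppose the Borel poset $S$ has no uncountable antichain. Then every supermodular stochastic game on $S$ has a monotone stationary equilibrium. If $S$ admits a strictly increasing real-valued function, the equilibrium can be chosen pure outside a countable set of states.*

The theorem covers every interval, and every product of an interval with a countable poset.

**Theorem 2.** *Suppose the Borel poset $S$ has a least element, a greatest element, and an uncountable antichain. For every $\beta\in(0,1)$, there is a supermodular stochastic game on $S$ with two players, two actions each, and discount factor $\beta$ that has no stationary equilibrium. If $S=[0,1]^2$, its payoffs can be taken Lipschitz and its transitions weakly continuous.*

**Corollary 1.** *Let $S$ be a Borel poset with a least and a greatest element. Every supermodular stochastic game on $S$ has a stationary equilibrium if and only if every antichain of $S$ is countable.*

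Our last result restricts the transitions in place of the state space.

**Definition 3.** A probability measure $\lambda$ on $S$ is *essentially comparable* if every Borel set $B$ with $\lambda(B)>0$ satisfies
$$
(\lambda\otimes\lambda)\{(x,y)\in B\times B:x\le y\}>0.
$$

Point masses have this property, and so does any measure concentrated on a Borel chain. Countable mixtures preserve it. It also holds for every measure with a density on $\mathbb R^d$: at a Lebesgue density point, a set has positive measure in both the lower and the upper orthant.

**Theorem 3.** *Consider a supermodular stochastic game on any Borel poset. Suppose every $Q(\cdot\mid s,a)$ is absolutely continuous with respect to an essentially comparable measure $\lambda$. Then there is a stationary equilibrium that is pure at every state other than the atoms of $\lambda$. Its strategies and values are increasing on a set of full $\lambda$-measure.*

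**Short proof sketch.** Increasing mixed strategies and increasing value functions form a convex set that contains a best reply to each of its elements. We need a topology in which this set is compact and continuation payoffs are continuous. When antichains are countable, each increasing function is determined by countably many of its values, and pointwise convergence has both properties. Under essential comparability, convergence in $L^1(\lambda)$ has them.

An uncountable antichain, by contrast, can carry a Bernoulli shift without violating monotonicity. In Example 3, local feedback and ergodicity then force a player to put weight on the same action almost everywhere. Global feedback makes this inconsistent.

## 5 Analysis of Examples

**Example 1 (contd.).** For bounded increasing Borel $f$,
$$
Qf(s,a)=f(0)+\pi(a)\,[Pf(s)-f(0)].
$$
The bracket is nonnegative and increasing in $s$. An increment of $\pi$ in $a_i$ is nonnegative and increasing in $a_{-i}$. Hence Assumption 3 holds, and Assumptions 1 and 2 are immediate. Theorem 1 gives a monotone stationary equilibrium with mixing at no more than countably many states.

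**Example 2 (contd.).** The same verification applies. The transitions are dominated by the average of Lebesgue measure and $\delta_0$. Theorem 3 gives a stationary equilibrium that is pure everywhere except possibly at the restart state.

**Example 3 (contd.).** Assumptions 1 and 2 are immediate. For increasing $f$, the function $3Q_0f$ is a constant plus
$$
a_1\Big[f(Ts)-f(\bot)+f(\top)-\int f\,d\nu\Big]+a_2\big[f(Ts)-f(\bot)\big].
$$
Both coefficients are nonnegative and increasing in $s$, so Assumption 3 holds. The game is therefore supermodular for every admissible choice of $\nu,T,h_1,h_2$. The proof of Theorem 2 chooses these objects so that no stationary equilibrium exists.

## 6 Concluding Remarks and Extensions

On state spaces with a least and a greatest element, the size of the antichains decides whether complementarities guarantee a stationary equilibrium.

**Public randomization.** In Example 3, a player's gain from acting does not depend on the other player's current action. The proof of Theorem 2 therefore remains valid if play also depends on an i.i.d. public signal: read $p_i(s)$ as the probability of action 1 averaged over the signal.

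**Other dominated transitions.** Theorem 3 gives only a sufficient condition, and the transitions in Theorem 2 are not dominated. We do not know whether a supermodular game with dominated transitions can fail to have a mixed stationary equilibrium.

## Appendix A: Mathematical Preliminaries

A function $F$ on a lattice is *supermodular* if $F(a\vee a')+F(a\wedge a')\ge F(a)+F(a')$. A function $F(a,z)$ has *increasing differences* if $F(a',z)-F(a,z)$ is increasing in $z$ whenever $a\le a'$.

We write ${\uparrow}E$ for the set of points above some point of $E$, and define ${\downarrow}E$ symmetrically. An *upper set* satisfies $E={\uparrow}E$. A subset $D\subseteq E$ is *coinitial* in $E$ if $E\subseteq{\uparrow}D$, and *cofinal* if $E\subseteq{\downarrow}D$.

**Theorem (Harrington, Marker, and Shelah, 1988).** *A Borel partial order on a Polish space either has a nonempty perfect antichain or is a union of countably many Borel chains. Every Borel linear order embeds in the lexicographic order on $\{0,1\}^\alpha$ for some countable ordinal $\alpha$.*

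We also use four standard results.

* *Kakutani–Fan–Glicksberg theorem* (Aliprantis and Border, 2006, Corollary 17.55). Let $X$ be a nonempty compact convex subset of a locally convex Hausdorff space. A correspondence from $X$ to itself with closed graph and nonempty convex values has a fixed point.
* *Measurable maximum theorem* (ibid., Theorem 18.19). Let a function be Borel in $s$ and continuous in $a$. Its maximum over a measurable correspondence with nonempty compact values is Borel, and its maximizers form a measurable correspondence with a Borel selection.
* *Lusin separation theorem* (Kechris, 1995, Theorem 14.7). Disjoint analytic sets are separated by a Borel set.
* *Pure equilibria* (Topkis, 1998, Theorem 4.2.1). A static supermodular game with continuous payoffs on compact Euclidean sublattices has a pure equilibrium.

## Appendix B: Proofs

Part (i) proves four lemmas. Parts (ii)–(iv) prove the theorems.

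### (i) Auxiliary Lemmas

Let $\ell(a_i)$ be the sum of the coordinates of $a_i$. Given an increasing Borel $h:S\to[0,1]$ and $\varepsilon\in[0,1]$, the *$\varepsilon$-game* replaces $u_i$ by $u_i+\varepsilon h(s)\ell(a_i)$. It again satisfies Assumptions 1–3. Fix $M$ such that
$$
\sup|u_i|+\max_{A_i}\ell+\beta_iM\le M\quad\text{for all }i.
$$

**Lemma 1.** *Let $v_i$ be bounded, increasing, and Borel, and let each $\sigma_j$, $j\ne i$, be increasing on $S_0\subseteq S$. The following hold in the $\varepsilon$-game.*

*(a) The maximum of $g_i(s,\cdot)$ over $A_i(s)$ is increasing on $S_0$. A greatest maximizer exists and is increasing on $S_0$.*

*(b) Let $\varepsilon>0$, and let $s\le s'$ in $S_0$ satisfy $h(s)<h(s')$. Then every maximizer at $s$ lies below every maximizer at $s'$.*

*Proof.* Let $F(s,a_{-i})$ be increasing, and continuous in $a_{-i}$. Changing one factor of the product measure at a time shows that $\int F(s,\cdot)\,d\sigma_{-i}(s)$ is increasing on $S_0$. Apply this to the integrand defining $g_i$ and to its increments in $a_i$. It follows that $g_i$ is increasing in $s$ and has increasing differences on $S_0$. It is also continuous and supermodular in $a_i$. Since feasible sets expand, its maximum is increasing.

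Let $a$ and $a'$ be maximizers at $s\le s'$, respectively. Then
$$
\begin{aligned}
0&\le g_i(s,a)-g_i(s,a\wedge a')\\
&\le g_i(s',a)-g_i(s',a\wedge a')\\
&\le g_i(s',a\vee a')-g_i(s',a')\le0.
\end{aligned}\tag{4}
$$
Hence $a\vee a'$ is a maximizer at $s'$. Taking $s=s'$ shows that the compact set of maximizers is closed under joins, so the maximizer with the largest $\ell$ is the greatest one. Taking $s\le s'$ shows that it is increasing.

In case (b), if $a\not\le a'$, then $\ell(a)>\ell(a\wedge a')$. The second inequality in (4) is then strict, a contradiction. ∎

**Lemma 2.** *Fix $s$. Let $v_i$ and a net $v_i^\alpha$ be bounded increasing Borel functions. Suppose there are uniformly bounded increasing Borel functions $f_n^-,f_n^+$ such that*

*(a) for each $n$, eventually $f_n^-\le v_i^\alpha\le f_n^+$; and*

*(b) for each $a$, both sequences converge to $v_i$ almost everywhere under $Q(\cdot\mid s,a)$.*

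*If $\varepsilon^\alpha\to\varepsilon$ and $\sigma_j^\alpha(s)\to\sigma_j(s)$ weakly for all $j\ne i$, then $g_i^\alpha(s,\cdot)\to g_i(s,\cdot)$ uniformly.*

*Proof.* Fix $a$ and $\gamma>0$. By bounded convergence, there is an $n$ with $|Qf_n^\pm(s,a)-Qv_i(s,a)|<\gamma$. By Assumption 3, these inequalities hold on a neighborhood of $a$. On that neighborhood, eventually $|Qv_i^\alpha-Qv_i|<\gamma$. Compactness of $A$ gives $Qv_i^\alpha(s,\cdot)\to Qv_i(s,\cdot)$ uniformly.

The product measures $\sigma^\alpha_{-i}(s)$ converge weakly, and the limiting integrand is uniformly continuous on $A$. The conclusion follows. ∎

**Lemma 3.** *Suppose $S$ has no uncountable antichain. Let $\mathcal V$ be the set of all increasing functions $S\to[-M,M]$, with the topology of pointwise convergence. For each $v\in\mathcal V$ there are $f_n^\pm\in\mathcal V$, Borel and converging pointwise to $v$, such that $\{w\in\mathcal V:f_n^-\le w\le f_n^+\}$ is a neighborhood of $v$ for each $n$. In particular, $v$ is Borel.*

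*Proof.* We first show that every subset of $S$ has countable cofinal and coinitial subsets.

Take a monotone sequence of length $\omega_1$ in the lexicographic order on $\{0,1\}^\alpha$, with $\alpha$ countable. By induction on $\xi\le\alpha$, its first $\xi$ digits are eventually constant. At a successor stage, the next digit is eventually monotone. At a limit stage, countably many countable ordinals have a countable supremum. So the sequence is eventually constant.

By the Harrington–Marker–Shelah theorem, a Borel chain therefore contains no strictly monotone sequence of length $\omega_1$. Each of its subsets consequently has countable cofinal and coinitial subsets. The same theorem makes $S$ a countable union of Borel chains, which proves the claim.

For each rational $q$, choose a countable coinitial subset of $\{v>q\}$ and a countable cofinal subset of $\{v<q\}$. List their union as $d_1,d_2,\dots$. For every $s$,
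$$
v(s)=\sup\{v(d_j):d_j\le s\}=\inf\{v(d_j):d_j\ge s\}.
$$
Define
$$
\begin{aligned}
f_n^-(s)&=\max\big(\{-M\}\cup\{v(d_j)-1/n:j\le n,\ d_j\le s\}\big),\\
f_n^+(s)&=\min\big(\{M\}\cup\{v(d_j)+1/n:j\le n,\ d_j\ge s\}\big).
\end{aligned}
$$
These functions are increasing and Borel, and they converge to $v$. Any $w\in\mathcal V$ that is within $1/n$ of $v$ at $d_1,\dots,d_n$ lies between them. ∎

**Lemma 4.** *Let $\lambda$ be essentially comparable.*

*(a) A Borel function $v:S\to[-M,M]$ that is increasing on a conull Borel set agrees almost everywhere with an increasing Borel function into $[-M,M]$.*

*(b) Every uniformly bounded family of increasing Borel functions is relatively compact in $L^1(\lambda)$.*

*Proof.* (a) Let $\tilde v(s)$ be the essential supremum of $v$ on ${\downarrow}s$, taken to be $-M$ if that set is null. The function $\tilde v$ is increasing, and it is Borel by Fubini's theorem. On the given conull set, $\tilde v\le v$.

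For rational $q$, let $B=\{\tilde v<q<v\}$. Every $s\in B$ satisfies $\lambda(B\cap{\downarrow}s)=0$. Fubini's theorem and Definition 3 give $\lambda(B)=0$. Hence $\tilde v=v$ almost everywhere.

(b) Let $U_n$ be Borel upper sets. Along a subsequence, $1_{U_n}$ converges weakly in $L^2(\lambda)$ to some $\phi$ with $0\le\phi\le1$. Then $1_{U_n}(x)(1-1_{U_n}(y))$ converges weakly in $L^2(\lambda\otimes\lambda)$ to $\phi(x)(1-\phi(y))$, as one checks on product functions. Each term vanishes when $x\le y$, so
$$
\iint_{x\le y}\phi(x)(1-\phi(y))\,d\lambda(x)\,d\lambda(y)=0.
$$
By Definition 3, the set $\{0<\phi<1\}$ is null. Therefore
$$
\|1_{U_n}-\phi\|_1=\int1_{U_n}(1-\phi)\,d\lambda+\int(1-1_{U_n})\phi\,d\lambda\to0.
$$
Thus indicators of Borel upper sets form a relatively compact family. An increasing Borel $v:S\to[0,1]$ is uniformly within $1/m$ of $m^{-1}\sum_{k=1}^m1_{\{v\ge k/m\}}$. These functions therefore form a totally bounded family, and rescaling proves (b). ∎

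### (ii) Proof for Theorem 1

Let $\Sigma_i$ be the set of all increasing maps $\sigma_i:S\to\Delta(A_i)$ with $\sigma_i(s)$ concentrated on $A_i(s)$. It contains $s\mapsto\delta_{\max A_i(s)}$. With the product of the weak topologies, it is compact and convex. So is $\mathcal V$, and hence so is $X=\prod_i(\Sigma_i\times\mathcal V)$.

Every element of $X$ is Borel. For value functions this is Lemma 3. For strategies, each monomial $\varphi$ is increasing on $A_i\subset\mathbb R_+^{k_i}$. Hence $s\mapsto\int\varphi\,d\sigma_i(s)$ is increasing and bounded, so it is Borel. Polynomials are dense in $C(A_i)$, and therefore $\sigma_i$ is Borel.

For $(\sigma,v)\in X$, form the functions $g_i$ of the $\varepsilon$-game. Let $\Psi_\varepsilon(\sigma,v)$ consist of those $(\sigma',v')\in X$ for which
$$
v_i'(s)=\int g_i(s,a_i)\,\sigma_i'(da_i\mid s)=\max_{a_i\in A_i(s)}g_i(s,a_i)\tag{5}
$$
for all $i$ and $s$. This set is convex. It is nonempty by Lemma 1(a) and the choice of $M$.

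By Lemmas 2 and 3, for each fixed $s$ the function $g_i(s,\cdot)\in C(A_i)$ depends continuously on $(\varepsilon,\sigma,v)$. Thus (5) is a closed condition, and $\Psi$ has a closed graph jointly in $(\varepsilon,\sigma,v)$. The Kakutani–Fan–Glicksberg theorem gives a fixed point for each $\varepsilon$. For $\varepsilon=0$, it satisfies (1) and is a monotone stationary equilibrium.

For the last assertion, take $h$ strictly increasing, and consider a fixed point for $\varepsilon=1/n$. For a player $i$, a coordinate $k$, and a rational $q$, let
$$
B_{ikq}=\big\{s:\sigma_i(\{a_i^k<q\}\mid s)>0\ \text{and}\ \sigma_i(\{a_i^k>q\}\mid s)>0\big\}.\tag{6}
$$
These sets cover the states at which some player mixes. By Lemma 1(b), each is an antichain, and hence countable.

Outside one countable set, the fixed points for all $n$ are therefore pure. Any cluster point of this sequence in $X$ is a fixed point of $\Psi_0$. It is pure outside the same set, because point masses form a closed subset of $\Delta(A_i)$. ∎

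### (iii) Proof for Theorem 2

We use Example 3. Let $C\subset S$ be a Borel copy of $\{0,1\}^{\mathbb N}$, and let $\nu$ be the fair coin-tossing measure on it. Set $b(s)=1/4$ if the first digit of $s\in C$ is 1, and $b(s)=-1/4$ otherwise. We require
$$
\begin{gathered}
T=\text{the left shift},\qquad h_1=-1-b,\qquad h_2=-\tfrac12\qquad\text{on }C,\\
h_i(\top)=3,\qquad h_i(\bot)=-3.
\end{gathered}\tag{7}
$$
Step 1 shows that (7) excludes a stationary equilibrium. Steps 2 and 3 construct the data.

**Step 1: nonexistence.** Suppose $(\sigma,v)$ satisfies (1). Let $p_i(s)$ be the probability that player $i$ chooses 1. Subtracting the constant $\frac{39}{40}\beta v_i(\bot)/(1-\eta)$ from $v_i$ gives a bounded function $w_i$ with
$$
w_i(s)=\int\big[u_i(s,a)+\eta Q_0w_i(s,a)\big]\,\sigma(da\mid s).
$$
Since $|u_i-a_j|\le\eta$, we have $\sup|w_i|\le(1+\eta)/(1-\eta)$. Hence
$$
\sup|w_i-p_j|\le\frac{2\eta}{1-\eta}<\frac1{16}.\tag{8}
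$$
By (3), player $i$'s gain from action 1 over action 0 is $\eta D_i(s)/3$, where
$$
\begin{aligned}
D_1(s)&=h_1(s)+w_1(Ts)+w_1(\top)-\int w_1\,d\nu-w_1(\bot),\\
D_2(s)&=h_2(s)+w_2(Ts)-w_2(\bot).
\end{aligned}
$$
By (8), $|D_i-h_i|<3$. So $p_i(\top)=1$ and $p_i(\bot)=0$. Put $m=\int p_2\,d\nu$. For $s\in C$, (7) and (8) give
$$
\big|D_1(s)-[p_2(Ts)-m-b(s)]\big|<\tfrac14,\qquad
\big|D_2(s)-[p_1(Ts)-\tfrac12]\big|<\tfrac14.\tag{9}
$$

Suppose first that $m\ge1/2$. Let $P_i=\{s\in C:p_i(s)>0\}$, and note that $D_i\ge0$ on $P_i$. By (9),
$$
p_2(Ts)>m+b(s)-\tfrac14\ge0\quad\text{on }P_1,\qquad p_1(Ts)>\tfrac14\quad\text{on }P_2.\tag{10}
$$
Within $C$, it follows that $P_2\subseteq T^{-1}P_1\subseteq T^{-2}P_2$. The shift preserves $\nu$, so these three sets agree up to null sets. Since $T^2$ is ergodic and $m>0$, we obtain $\nu(P_2)=\nu(P_1)=1$.

By (10), $p_2(Ts)>m$ for almost every $s$ whose first digit is 1. Conditional on that digit, $Ts$ has law $\nu$. Thus $p_2>m$ almost everywhere, which contradicts the definition of $m$.

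If $m<1/2$, replace $(p_i,m,b,D_i)$ by $(1-p_i,1-m,-b,-D_i)$. This preserves (9) and the implication $p_i>0\Rightarrow D_i\ge0$. The same argument applies, using the digit 0.

**Step 2: a general state space.** A space with an uncountable antichain is not a countable union of chains. By the Harrington–Marker–Shelah theorem, $S$ has a perfect antichain, and hence an antichain $C$ that is a Borel copy of $\{0,1\}^{\mathbb N}$.

The sets $E=\{s:s>c\text{ for some }c\in C\}$ and ${\downarrow}C$ are analytic and disjoint. Choose a Borel set $B_0\supseteq E$ disjoint from ${\downarrow}C$. Given $B_n$, the set ${\uparrow}B_n$ is analytic and disjoint from ${\downarrow}C$, so it lies in a Borel set $B_{n+1}$ disjoint from ${\downarrow}C$. Then $U=\bigcup_nB_n$ is a Borel upper set that contains $E$ and misses ${\downarrow}C$.

Define $(T,h_1,h_2)$ by (7) on $C$, as $(\top,3,3)$ on $U$, and as $(\bot,-3,-3)$ elsewhere. If $s<s'$ and $s\in C\cup U$, then $s'\in U$. So all three maps are increasing. Finally, $\top\in U$ and $\bot\notin C\cup U$, which gives (7).

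**Step 3: the square.** Let $C=\{(t,1-t):t\in K\}$, where $K$ is the middle-thirds Cantor set with its usual coding. The shift sends $t$ to $3t$ if $t\le1/3$, and to $3t-2$ otherwise.

Let $\varphi:C\to\mathbb R$ be a coordinate of the shift or one of the functions $h_i$ prescribed by (7). It is 3-Lipschitz in $t$. Define
$$
\bar\varphi(s)=\min_{c\in C}\big[\varphi(c)+9\max\{s_1-c_1,\ s_2-c_2\}\big].
$$
This function is increasing and Lipschitz. It agrees with $\varphi$ on $C$, since for two points of $C$ the inner maximum is the distance between their first coordinates.

For $\varphi=h_i$, we have $\bar\varphi(1,1)\ge-\frac54+\frac92>3$. Taking $c=(\frac13,\frac23)$ gives $\bar\varphi(0,0)\le-\frac12-3$. Truncate the extended coordinates of $T$ to $[0,1]$ and the extended $h_i$ to $[-3,3]$. The resulting maps are increasing and Lipschitz, and they satisfy (7). The payoffs are therefore Lipschitz, and the transitions (3) are weakly continuous. ∎

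### (iv) Proof for Theorem 3

Take $h(s)=\lambda({\downarrow}s)$, which is increasing and Borel.

**Step 1: a fixed point.** Let $X$ consist of the $\lambda$-equivalence classes of pairs $(\sigma,v)$ in which $\sigma$ is a stationary profile, each $v_i:S\to[-M,M]$ is Borel, and all components are increasing on a conull Borel set. By Lemma 4(a), we may choose everywhere increasing versions of the $v_i$. By domination, $Qv_i$ does not depend on the version.

Embed $X$ affinely in $L^1(\lambda)^{\mathbb N}$, using as coordinates the $v_i$ and the monomial moments of the $\sigma_i$. By Lemma 4 and a diagonal argument, every sequence in $X$ has a subsequence along which all coordinates converge almost everywhere. On a common conull Borel set, the strategies then converge weakly, and the limits are feasible and increasing. Thus $X$ is compact. It is also nonempty and convex.

Define $\Psi_\varepsilon$ by requiring (5) almost everywhere. Its values are convex. They are nonempty by Lemma 1(a) and the measurable maximum theorem.

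To check that the graph is closed jointly in $(\varepsilon,\sigma,v)$, take a convergent sequence in it and pass to a subsequence that converges almost everywhere. Lemma 2 applies at almost every state, with
$$
f_n^-=\inf_{r\ge n}v_i^r,\qquad f_n^+=\sup_{r\ge n}v_i^r.
$$
So (5) passes to the limit. Each $\Psi_\varepsilon$ therefore has a fixed point.

**Step 2: purity.** Take a fixed point with $\varepsilon>0$. Let $S_0$ be a conull Borel set on which it is increasing and satisfies (5). Let $B$ be the intersection of $S_0$ with one of the sets (6), with the atoms of $\lambda$ removed. By Lemma 1(b), $h(x)=h(y)$ whenever $x\le y$ in $B$.

Fix $y\in B$ and put $E=B\cap{\downarrow}y$. For $x\in E$, the sets ${\downarrow}x\subseteq{\downarrow}y$ have equal measure. Hence almost every $x'\in E$ satisfies $x'\le x$. By Fubini's theorem and symmetry, almost every pair in $E\times E$ satisfies both $x'\le x$ and $x\le x'$, and so lies on the diagonal. Since $E$ contains no atoms, $\lambda(E)=0$.

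This holds for every $y\in B$, so Definition 3 gives $\lambda(B)=0$. The fixed point is therefore pure at almost every state that is not an atom. Let $\varepsilon\downarrow0$ along a sequence whose fixed points converge almost everywhere. The limit $(\sigma,v)$ is a fixed point of $\Psi_0$ with the same property.

**Step 3: the exceptional states.** There is a Borel null set $N$ outside which (1), monotonicity, and the required purity all hold. For $s\in N$, the static game with payoffs $G_i=u_i+\beta_iQv_i$ is supermodular, so it has a pure equilibrium. The function
$$
\sum_i\Big[\max_{a_i'\in A_i(s)}G_i(s,a_i',a_{-i})-G_i(s,a)\Big]
$$
is Borel in $s$ and continuous in $a$. Its minimum over $\prod_iA_i(s)$ is zero. The measurable maximum theorem therefore gives a Borel selection of pure equilibria.

On $N$, replace $\sigma$ by this selection and $v$ by its payoffs. Since $N$ is null, no $Qv_i$ changes. Now (1) holds at every state. ∎
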